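# Multifractal analysis and large deviations for polynomial multiple ergodic averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hausdorff dimension of the level sets of the averages $\frac1N\sum_{n\le N}F(T^{q_1(n)}x,\dots,T^{q_\ell(n)}x)$ for every continuous $F$, all polynomial times, and every mixing subshift of finite type or conformal repeller. For these systems this solves a problem of Kifer and of Fan, Liao and Ma. We also prove the large deviation principle for such averages of stationary $\psi$-mixing processes. For times $(n,qn)$ and Hölder data on a full shift, the spectrum is real-analytic. For four linear times, a locally constant $F$ can have a first-order phase transition.

## 1. Introduction

Let $\Sigma\subset\mathcal A^{\mathbb N_0}$ be a topologically mixing subshift of finite type with shift $T$. Let $q_1,\dots,q_\ell$ be nonconstant polynomials mapping $\mathbb N=\{1,2,\dots\}$ into itself. For $F:\Sigma^\ell\to\mathbb R^d$ put
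$$F_n(x)=F(T^{q_1(n)}x,\dots,T^{q_\ell(n)}x),\qquad E(\alpha)=\Big\{x:\ \frac1N\sum_{n=1}^NF_n(x)\to\alpha\Big\},$$
and let $I_F=\{\alpha:E(\alpha)\ne\emptyset\}$. Kifer [K] and Fan, Liao and Ma [FLM] asked for the Hausdorff dimension of $E(\alpha)$. See also the survey [F].

### Previous results

- Kifer [K] treated prescribed frequencies of digit patterns when the frequencies have product form.
- Fan, Liao and Ma [FLM] treated $x_nx_{2n}\cdots x_{\ell n}$ with $x_i=\pm1$.
- Peres and Solomyak [PS] treated $x_nx_{2n}$ with $x_i\in\{0,1\}$, building on Kenyon, Peres and Solomyak [KPS]. Related sets defined by hard constraints are studied in [PSSS, BHLL].
- The most general result I know is due to Fan, Schmeling and Wu [FSW]. It covers times $n,qn,\dots,q^{\ell-1}n$ on a full shift, for $F$ depending only on the first symbol of each variable. Versions for piecewise linear maps are in [LR, FLW].
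- Kifer and Varadhan [KV] proved large deviations for Markov chains with one linear time, and for i.i.d. sequences with several linear times (see also [CCGR]). They announced a treatment of Markov chains with several linear times, but I know of no published proof.

The method of [KPS, FSW] splits $\mathbb N$ into chains $\{i,qi,q^2i,\dots\}$ that do not interact. This splitting is lost once neighbouring symbols interact, whether through $F$, the subshift, a nonlinear derivative or a Markov law.

### New results

Adding a dummy variable if necessary, assume $q_1(n)=n$. Regard functions on $\Sigma$ as functions of the first variable, and write $v^{(k)}=\sum_{j<k}v\circ T^j$.

Let $\chi:\Sigma\to(0,\infty)$ be continuous. Give a cylinder $[w]$ of length $n$ the size $\exp(-\max_{[w]}\chi^{(n)})$, and let $\dim_\chi$ be Hausdorff dimension computed from covers by cylinders. If $\Sigma$ codes a mixing $C^{1+\epsilon}$ conformal repeller and $\chi$ is the logarithm of the expansion factor, then the Hausdorff dimension of any subset of the repeller equals $\dim_\chi$ of its preimage [P, BS]. Base-$m$ expansions correspond to $\chi=\log m$.

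For continuous $f:\Sigma^\ell\to\mathbb R$ define
$$\Pi_N(f)=\max_\nu\sum_{n=1}^N\frac1n\Big(H_\nu(x_n\mid x_0,\dots,x_{n-1})+\int f_n\,d\nu\Big).$$
Here $H$ is Shannon entropy and $\nu$ ranges over all probability measures on $\Sigma$.

This is an explicit nested partition function. For admissible words $w$ of length $N+1$ put $V_N(w)=\max_{[w]}\sum_{n\le N}f_n/n$, and recursively put $V_{n-1}(w)=\frac1n\log\sum_ae^{nV_n(wa)}$. Gibbs's inequality gives $\Pi_N(f)=\max_aV_0(a)$.

**Theorem A.** *The limit $P(f)=\lim_N\Pi_N(f)/\log N$ exists for every continuous $f$. For continuous $F:\Sigma^\ell\to\mathbb R^d$ put*
$$p_\alpha(s)=\inf_{\theta\in\mathbb R^d}P\big(\theta\cdot(F-\alpha)-s\chi\big).$$
*The set $I_F$ is compact and convex, and $\alpha\in I_F$ if and only if $p_\alpha(0)>-\infty$. For every $\alpha\in I_F$, the dimension $\dim_\chi E(\alpha)$ is the unique zero of $p_\alpha$, and $E(\alpha)$ carries a measure of this dimension. In particular, for $\chi=\log m$,*
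$$\dim E(\alpha)=\frac1{\log m}\inf_\theta\big(P(\theta\cdot F)-\theta\cdot\alpha\big).$$

Taking $F$ to be a vector of indicators gives the dimensions of Kifer's sets $U_p$ and $U_P$ for polynomial times and all frequencies. This includes the non-product case left open in [K, Remark 2.6]. As a check, for $x_nx_{2n}\cdots x_{\ell n}$ with $x_i=\pm1$, Gibbs's inequality gives $P(\theta F)=\log2+\ell^{-1}\log\cosh\ell\theta$, which recovers [FLM].

A stationary sequence $X=(X_n)_{n\ge0}$ is *$\psi$-mixing* if there are numbers $\psi(g)\to0$ such that
$$|\mathbb P(U\cap V)-\mathbb P(U)\mathbb P(V)|\le\psi(g)\mathbb P(U)\mathbb P(V)$$
for all $U\in\sigma(X_i:i\le j)$ and $V\in\sigma(X_i:i\ge j+g)$.

**Theorem B.** *Let $X$ be stationary and $\psi$-mixing, with any state space. Let $F$ be an $\mathbb R^d$-valued function of $\ell$ sequences which is a uniform limit of bounded measurable functions of finitely many coordinates. Put $S_N=\sum_{n\le N}F_n(X)$. Then*
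$$Q(\theta)=\lim_N\tfrac1N\log\mathbb E\,e^{\theta\cdot S_N}$$
*exists, and $S_N/N$ satisfies the large deviation principle with rate function $Q^*(\alpha)=\sup_\theta(\theta\cdot\alpha-Q(\theta))$.*

This covers the strong Doeblin chains of [KV], Hölder Gibbs measures on $\Sigma$, and continued fraction digits under the Gauss measure.

**Theorem C.** *Let $\Sigma$ be a full shift and let the times be $(n,qn)$, with $q\ge2$ an integer. Then $P$ is real-analytic on every finite-dimensional space of Hölder functions. If $F$ is real-valued and $F,\chi$ are Hölder, then $\alpha\mapsto\dim_\chi E(\alpha)$ is real-analytic on the interior of $I_F$.*

**Theorem D.** *For binary expansions and the times $6n,10n,15n,30n$, there is a real locally constant $F$ such that $\theta\mapsto P(\theta F)$ is not differentiable. Its spectrum contains a line segment and is not real-analytic on the interior of $I_F$. For independent fair digits, $Q$ is not differentiable either.*

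Thus the differentiability argument used in [KV] cannot prove Theorem B. I do not treat dimension for non-conformal maps or infinite alphabets, and I do not decide analyticity for the times $(n,2n,3n)$.

The main idea is that, after discarding a set of small density, $\mathbb N$ can be cut into identical finite tiles that do not interact. Independent patterns on these tiles replace the product measures of [KPS]. Weighted entropies and nested sums have precedents in [KPS, PSSS] and in weighted thermodynamic formalism [FH].

## 2. Tiling the integers

**Lemma 1.** *There is a finite set $\Lambda\subset\mathbb Q_{>0}$ with the following property. For each $k$ there are a constant $C_k$ and a set $Z_k\subset\mathbb N$ of density zero such that, if $n,n'\notin Z_k$ and $|q_i(n)-q_j(n')|\le3k$, then $|n'-\lambda n|\le C_k$ for some $\lambda\in\Lambda$.*

*Proof.* Consider one of the finitely many equations $q_j(n')=q_i(n)+c$ with $|c|\le3k$. Each unknown determines the other up to boundedly many choices.

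If $\deg q_i<\deg q_j$, then $n\le N$ forces $n'=o(N)$. So the values of $n$ occurring in solutions have density zero, and we put them in $Z_k$. The opposite case is symmetric.

If both degrees equal $e$, let $\lambda>0$ be the $e$-th root of the ratio of the leading coefficients. Comparing the top two terms gives $n'=\lambda n+\beta+o(1)$ along solutions, for a constant $\beta$. If $\lambda$ is irrational, equidistribution shows that these $n$ have density zero, and we put them in $Z_k$. If $\lambda$ is rational, we put it in $\Lambda$. ∎

**Lemma 2.** *For each $k\ge1$ there are positive integers $\gamma_1<\dots<\gamma_J$, integer intervals $D_r\subset[0,\gamma_r)$, and a set $B\subset\mathbb N$ of natural density $\delta>0$ with the following properties. For $b\in B$, call $\gamma_rb+D_r$ a block and $U_b=\bigcup_r(\gamma_rb+D_r)$ a tile of order $k$.*

*(a) All blocks are disjoint, and those of one tile occur in the order of $r$. Their union has density $\delta\sum_r|D_r|/\gamma_r\in[1-1/k,1]$.*

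*(b) The tiles avoid $Z_k\cup Z_{k+1}$. If $n,n'$ lie in different tiles, then $|q_i(n)-q_j(n')|>3k$ for all $i,j$.*

*(c) For $u\in D_r$ and $u'\in D_{r'}$, the difference $q_i(\gamma_rb+u)-q_j(\gamma_{r'}b+u')$ is either independent of $b$, or has constant sign and modulus greater than $3k$ on $B$.*

*Proof.* Fix a small $\epsilon>0$. Take a nonempty list of primes $p_1,\dots,p_t$ containing all those occurring in $\Lambda$. Let
$$\Phi=\{p_1^{e_1}\cdots p_t^{e_t}:0\le e_i<M\},\qquad \Phi^\circ=\{\gamma\in\Phi:\Lambda\gamma\subset\Phi\},$$
with $M$ so large that $|\Phi^\circ|\ge(1-\epsilon)|\Phi|$.

We use Rokhlin's lemma for commuting endomorphisms [AC, Theorem 1.2]. For a free measure-preserving action of $\mathbb N_0^t$ on a standard probability space and any box in $\mathbb N_0^t$, it gives a set whose preimages under the box are disjoint and have total measure arbitrarily close to 1.

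Apply this to multiplication by $p_1,\dots,p_t$ on $\mathbb R/\mathbb Z$. We get a periodic set $Y\subset\mathbb R$ of density greater than $(1-\epsilon)/|\Phi|$ whose dilates $\gamma^{-1}Y$, $\gamma\in\Phi$, are disjoint. Since $\gamma\mapsto(\max\Phi)/\gamma$ permutes $\Phi$, the dilates $\gamma Y$ are also disjoint.

Approximate $Y$ by a periodic, locally finite union $Y'$ of half-open intervals with rational endpoints. Replace $Y$ by $Y'\setminus\bigcup_{\gamma\ne\gamma'}(\gamma'/\gamma)Y'$. This preserves disjointness and changes the density arbitrarily little. After a dilation, $Y=B+[0,1)$ for a periodic set $B\subset\mathbb Z$ of density $\delta>(1-\epsilon)/|\Phi|$.

Take an integer $K>(C_k+1)/\epsilon$. The intervals $K\gamma[b,b+1)$, for $\gamma\in\Phi$ and $b\in B$, are disjoint. Let the $\gamma_r$ enumerate $K\Phi^\circ$, and put $D_r=\mathbb Z\cap[\epsilon\gamma_r,(1-\epsilon)\gamma_r]$. Delete from $B$ all $b$ below a large constant and all $b$ whose tile meets $Z_k\cup Z_{k+1}$. This does not change $\delta$.

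Property (a) holds for small $\epsilon$. Property (c) holds because the differences are polynomials in $b$. For (b), let $n$ lie in the block of $U_b$ with multiplier $K\gamma$, and suppose $|n'-\lambda n|\le C_k$ with $\lambda\in\Lambda$. Then $n'\in K\lambda\gamma[b,b+1)$ and $\lambda\gamma\in\Phi$, so $n'$ lies in no other tile. Now apply Lemma 1. ∎

The *support* of a tile $U_b$ of order $k$ is the union of the windows $[q_i(n),q_i(n)+k)$, for $n\in U_b$ and $i\le\ell$. It contains $U_b$. The *pattern* of $x$ on the tile is
$$\xi_b(x)=\big(x_{q_i(\gamma_rb+u)+t}\big)_{i\le\ell,\ r\le J,\ u\in D_r,\ 0\le t<k}.$$

Choose $k_0\geq1$ such that admissible words separated by gaps of at least $k_0$ places can always be completed to a point of $\Sigma$. Let $k\ge k_0$.

By (c), a support consists of clusters that move rigidly with $b$ and are separated by more than $k_0$ places. Hence the finite set $\Omega_k=\xi_b(\Sigma)$ does not depend on $b$.

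Suppose a family of tiles has supports at mutual distance greater than $k_0$. Then their patterns can be prescribed freely: cut each support at its gaps of at least $k_0$ places, fill the shorter gaps using a point that realizes its pattern, and join the resulting words. Probability measures lift under continuous surjections of compact metric spaces. So any product law on these patterns is induced by a measure on $\Sigma$. By (b), this applies to the family of all tiles of one order.

## 3. The pressure and the upper bound

We repeatedly use the following consequence of summation by parts:
$$\liminf_N\frac1{\log N}\sum_{n\le N}\frac{a_n}n\ \ge\ \liminf_N\frac1N\sum_{n\le N}a_n. \tag{1}$$

Obtain $f^{[k]}$ from $f$ by replacing each argument by a fixed representative of its $k$-cylinder. For $n=\gamma_rb+u$ we have $f^{[k]}_n(x)=f_{r,u}(\xi_b(x))$, where $f_{r,u}$ does not depend on $b$. Let $\zeta_r$ be the part of a pattern lying on the $r$-th block, and write $\zeta_{<r}=(\zeta_1,\dots,\zeta_{r-1})$. For a probability vector $\rho$ on $\Omega_k$ define
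$$h(\rho)=\delta\sum_r\frac{H_\rho(\zeta_r\mid\zeta_{<r})}{\gamma_r},\qquad\langle\rho,f\rangle=\delta\sum_r\frac1{\gamma_r}\sum_{u\in D_r}\mathbb E_\rho f_{r,u}.$$
The function $h$ is continuous and concave. Put
$$P_k(f)=\max_\rho\big(h(\rho)+\langle\rho,f\rangle\big),\qquad e_k(f)=\|f-f^{[k]}\|_\infty+\frac{\|f\|_\infty+\log|\mathcal A|}k.$$

**Proposition 3.** *The limit $P(f)$ exists, and $|P(f)-P_k(f)|\le e_k(f)$.*

*Proof.* Take any $\nu$ in the definition of $\Pi_N$. Discarding the indices outside the tiles and replacing $f$ by $f^{[k]}$ costs at most $(e_k(f)+o(1))\log N$. On the block $\gamma_rb+D_r$, replace $1/n$ by $1/(\gamma_rb)$, and replace the range $n\le N$ by $b\le N$. This costs $O_k(1)$.

The conditional entropies at the sites of this block sum to at most $H(\zeta_r\mid\zeta_{<r})$, computed for the law of $\xi_b$. Let $\rho$ be the average of these laws over $b\in B\cap[1,N]$, with weights proportional to $1/b$. The sum of these $1/b$ is $(\delta+o(1))\log N$. Concavity gives
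$$\limsup_N\Pi_N(f)/\log N\le P_k(f)+e_k(f).$$

Conversely, given $\rho$, choose $\nu$ making the $\xi_b$ independent with law $\rho$. The blocks contained in $[1,N]$ form an initial segment of each tile. Hence $H_\nu(x_0,\dots,x_N)\ge h(\rho)N-o(N)$. Also $\sum_{n\le N}\int f_n\,d\nu\ge(\langle\rho,f\rangle-e_k(f))N-o(N)$. By (1),
$$\liminf_N\Pi_N(f)/\log N\ge P_k(f)-e_k(f).$$
Since $e_k(f)\to0$, the proposition follows. ∎

In the rest of the proof of Theorem A we replace $F$ by $F-\alpha$, so that $\alpha=0$, and write $p=p_0$.

The functional $P$ is monotone, and $P(f+c)=P(f)+c$ for constants $c$. So either $p\equiv-\infty$, or $p$ is finite with difference quotients in $[-\max\chi,-\min\chi]$. In the second case it has a unique zero.

If $x\in E(0)$, then taking $\nu=\delta_x$ and using (1) gives $p(0)\ge0$.

Now suppose $0<s<\dim_\chi E(0)$, and fix $\epsilon>0$. For some $M$, the compact set
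$$\Big\{x:\Big|\sum_{n\le N}F_n(x)\Big|\le\epsilon N\ \text{ for all }N\ge M\Big\}$$
has dimension greater than $s$. By Frostman's lemma (max-flow min-cut on the tree of words), it carries a probability measure with $\nu[w]\le C\,\mathrm{size}[w]^s$. Then
$$H_\nu(x_0,\dots,x_N)\ge s\int\chi^{(N+1)}d\nu-\log C.$$
By (1), $P(\theta\cdot F-s\chi)\ge-\epsilon|\theta|$. Letting $\epsilon\to0$ gives $p(s)\ge0$. Thus, if $E(0)\ne\emptyset$, its dimension is at most the zero of $p$.

## 4. The lower bound

To reach the level set exactly, we need tiles of increasing order. An abrupt change of order at time $N$ would spoil a positive proportion of $[1,N]$. We therefore change the order gradually, using a function that is almost invariant under all the relevant dilations. In this section the data of Lemma 2 carry a subscript $k$.

**Lemma 4.** *Given numbers $N_k$, there are finite sets $B'_k\subset B_k\cap[N_k,\infty)$ and weights $u_k(N)\ge0$, for $k>k_0$, with the following properties. Call the tiles indexed by the sets $B_k'$ retained.*

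*(i) The supports of retained tiles are at mutual distance greater than $k_0$.*

*(ii) As $N\to\infty$, we have $\sum_ku_k(N)\to1$, and $u_k(N)\to0$ for each $k$.*

*(iii) If $n_{k,r}(N)$ counts the retained $r$-th blocks of order $k$ contained in $[1,N]$, then*
$$\sum_{k,r}|D_{k,r}|\,\Big|n_{k,r}(N)-u_k(N)\frac{\delta_kN}{\gamma_{k,r}}\Big|=o(N).$$

*Proof.* Let $\Gamma_k$ consist of $\Lambda$ and the multipliers of orders $k$ and $k+1$. Write $\|\cdot\|$ for the distance to $\mathbb Z$. By Dirichlet's theorem, choose $t_k\ge1$ with $\|t_k\log\gamma\|\le1/(8k)$ on $\Gamma_k$. Choose $\kappa_k\in(0,\frac12)$ with $\kappa_k|\log\gamma|\le1/(8k)$ on $\Gamma_k$. For $y>0$ put
$$g_k(y)=\kappa_k\log(y/M_k)-\|t_k\log y\|.$$
The sequence $M_k$ is chosen last and grows as fast as required below. We have
$$|g_k(\gamma y)-g_k(y)|\le\frac1{4k}\qquad(\gamma\in\Gamma_k). \tag{2}$$
Also $g_k<-1$ below $M_ke^{-2/\kappa_k}$, and $g_k>1$ above $M_ke^{2/\kappa_k}$.

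As a function of $\log y$, $g_k$ is linear on consecutive intervals of length $1/(2t_k)\le\frac12$, with slopes of modulus at least $t_k/2$. Hence, for an absolute constant $C$,
$$\mathrm{Leb}\{y\le N:|g_k(y)|\le2/k\}\le CN/k. \tag{3}$$

Define
$$B_k'=\Big\{b\in B_k:\ g_{k-1}(b)>\tfrac1{k-1},\ g_k(b)<-\tfrac1k\Big\},$$
$$u_k(N)=\tfrac1N\,\mathrm{Leb}\{y\le N:\ g_{k-1}(y)\ge0>g_k(y)\}.$$
The sets $\{g_k\ge0\}$ decrease to the empty set and have bounded complements. This gives (ii).

For (i), tiles of equal order are separated by Lemma 2(b). Tiles whose orders differ by at least two are separated by the growth of $M_k$. Let $n,n'$ lie in retained tiles of orders $k,k+1$. By (2), and because $n,n'\ge M_{k-1}$ are large, we have $g_k(n)<-1/(2k)$ and $g_k(n')>1/(2k)$. By (2) again, this excludes $|n'-\lambda n|\le C_{k+1}$ for $\lambda\in\Lambda$. Both tiles avoid $Z_{k+1}$, so Lemma 1 gives the separation.

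For (iii), let $\sqrt{M_k}\le N<\sqrt{M_{k+1}}$. Orders above $k+1$ contribute nothing, and the conditions involving $g_{k+1}$ hold throughout $(0,N]$. The contribution of orders below $k$, and the effect of the conditions involving $g_{k-1}$, are bounded independently of $M_k$ and $N$. So they are at most $N/k$.

For any $\epsilon>0$, the set $\{g_k<-1/k\}\cap[\epsilon N,N]$ consists of boundedly many intervals, uniformly in $N$ and $M_k$. Since $B_k$ has density $\delta_k$, we obtain, with $\gamma=\gamma_{k,r}$,
$$n_{k,r}(N)=\delta_k\,\mathrm{Leb}\{y\le N/\gamma:g_k(y)<-1/k\}+\text{error}.$$
By taking $M_k$ large, we make these errors, weighted by $|D_{k,r}|$, sum to at most $N/k$. By (2) and (3), the main term is within $C\delta_kN/(k\gamma)$ of
$$\frac{\delta_k}{\gamma}\,\mathrm{Leb}\{y\le N:g_k(y)<0\}.$$
Multiply by $|D_{k,r}|$, sum over $r$, and use Lemma 2(a). The total discrepancy of order $k$ is $O(N/k)$, with an absolute constant. Order $k+1$ is treated in the same way, using the set $\{g_k>1/k\}$. ∎

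**Proposition 5.** *If $p(s)=c>-\infty$, there is a probability measure $\nu$ on $E(0)$ such that, $\nu$-almost surely,*
$$\liminf_N\frac1N\big(-\log\nu[x_0\dots x_N]-s\chi^{(N)}(x)\big)\ge c.$$

*Proof.* Choose $\epsilon_k\to0$ with $e_k(\theta\cdot F-s\chi)\le\epsilon_k(1+|\theta|)$ for all $\theta$. By Proposition 3,
$$\inf_\theta\max_\rho\big(h(\rho)-s\langle\rho,\chi\rangle+\theta\cdot\langle\rho,F\rangle+\epsilon_k|\theta|\big)\ge c-\epsilon_k.$$
The expression is convex in $\theta$, and continuous and concave in $\rho$ on a simplex. The minimax theorem therefore gives $\rho_k$ with
$$|\langle\rho_k,F\rangle|\le\epsilon_k,\qquad h(\rho_k)-s\langle\rho_k,\chi\rangle\ge c-\epsilon_k. \tag{4}$$

Apply Lemma 4. Choose $\nu$ so that the patterns on retained tiles are independent, with law $\rho_k$ in order $k$. Summing over the retained blocks contained in $[1,N]$, put
$$Y_N=\sum_{\text{blocks}}\sum_uF_{r,u},\qquad Y_N'=\sum_{\text{blocks}}\Big(-\log\rho_k(\zeta_r\mid\zeta_{<r})-s\sum_u\chi_{r,u}\Big).$$
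By (ii), (iii) and Lemma 2(a), these blocks cover all but $o(N)$ points of $[1,N]$. Each fixed order covers boundedly many points. Therefore
$$\sum_{n\le N}F_n=Y_N+o(N),\qquad-\log\nu[x_0\dots x_N]-s\chi^{(N)}\ge Y'_N-o(N).$$
The second relation holds because the cylinder determines the symbols on these blocks.

Since $H(\zeta_r\mid\zeta_{<r})\le|D_{k,r}|\log|\mathcal A|$, properties (ii), (iii) and (4) give $\mathbb EY_N=o(N)$ and $\mathbb EY'_N\ge cN-o(N)$.

Both variables are sums of independent contributions from at most $N$ tiles. The contribution of a tile of order $k$ is almost surely bounded by a constant depending only on $k$. Choosing $N_k$ large makes every contribution at time $N$ at most $N^{1/4}$ in modulus. Hoeffding's inequality and the Borel–Cantelli lemma show that both variables are almost surely within $o(N)$ of their means. ∎

*Proof of Theorem A.* By Section 3 and Proposition 5, the three conditions $E(\alpha)\ne\emptyset$, $p_\alpha(0)\ge0$ and $p_\alpha(0)>-\infty$ are equivalent. The second exhibits the bounded set $I_F$ as an intersection of closed half-spaces.

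Let $s\ge0$ be the zero of $p_\alpha$. Proposition 5 gives a measure on $E(\alpha)$ with lower local dimension at least $s$ almost everywhere. The mass distribution principle gives $\dim_\chi E(\alpha)\ge s$, and Section 3 gives the reverse inequality. ∎

## 5. Proof of Theorem B

Let $F^{[k]}\to F$ uniformly, where $F^{[k]}$ is bounded and reads $k$ coordinates of each variable. Using the tiling of order $k$, put
$$S_N^k=\sum_r\ \sum_{b\in B,\ b\le N/\gamma_r}\ \sum_{u\in D_r}F^{[k]}_{\gamma_rb+u}(X).$$
There are positive $\epsilon_k\to0$ such that $|S_N-S_N^k|\le\epsilon_kN$ for large $N$.

For large $N$, the sum $S_N^k$ reads at most $2\ell N$ windows. Cut their union into pieces at the gaps of at least $k$ places. By Lemma 2(b), each piece belongs to a single tile. Let $\mathbb P_k$ be the product of the laws of $X$ on the pieces. By $\psi$-mixing, the true joint law lies between $(1-\psi(k))^{2\ell N}\mathbb P_k$ and $(1+\psi(k))^{2\ell N}\mathbb P_k$. Taking $k$ large and enlarging $\epsilon_k$, we may write these factors as $e^{\pm\epsilon_kN}$.

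Under $\mathbb P_k$ the tiles contribute independently. By stationarity and Lemma 2(c), the law of the contribution of tile $b$ depends only on the $r$ for which $N/\gamma_{r+1}<b\le N/\gamma_r$, where $\gamma_{J+1}=\infty$. There are $\delta N(\gamma_r^{-1}-\gamma_{r+1}^{-1})+o(N)$ such tiles.

Hence the normalized logarithmic moment generating functions of $S_N^k$ under $\mathbb P_k$ converge to a finite smooth function $Q_k$. By the Gärtner–Ellis theorem [DZ, Theorem 2.3.6], $S_N^k/N$ satisfies the large deviation principle under $\mathbb P_k$, with rate function $Q_k^*$.

The two comparisons above give
$$\limsup_N\big|\tfrac1N\log\mathbb Ee^{\theta\cdot S_N}-Q_k(\theta)\big|\le\epsilon_k(1+|\theta|).$$
So $Q$ exists, is finite, and satisfies $|Q-Q_k|\le\epsilon_k(1+|\theta|)$. This gives the large deviation upper bound, which needs no smoothness.

For the lower bound, the minimax theorem gives
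$$\min_{|\alpha'-\alpha|\le\epsilon_k}Q_k^*(\alpha')=\sup_\theta\big(\theta\cdot\alpha-\epsilon_k|\theta|-Q_k(\theta)\big)\le Q^*(\alpha)+\epsilon_k.$$
Apply the lower bound under $\mathbb P_k$ to the open $\epsilon_k$-ball about a minimizer. This yields
$$\liminf_N\tfrac1N\log\mathbb P\big(|S_N/N-\alpha|<3\epsilon_k\big)\ge-Q^*(\alpha)-2\epsilon_k.$$
Letting $k\to\infty$ gives the lower bound for every neighbourhood of $\alpha$. ∎

## 6. Proof of Theorem C

We identify $P(f)$ as the eigenvalue of a nonlinear operator. This is an infinite-dimensional analogue of the equation in [KPS, FSW], built from random transfer operators as in [BG].

Let $\mathrm{var}_j\phi$ be the largest change in $\phi$ when its arguments are altered after their first $j$ symbols. Put $|\phi|_a=\sup_{j\ge0}e^{aj}\mathrm{var}_j\phi$, and give $C^a$ the norm $\|\phi\|_\infty+|\phi|_a$. Birkhoff sums on $\Sigma^2$ are taken with respect to $T\times T^q$.

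Fix $o\in\Sigma$ and a Hölder function $f$ on $\Sigma^2$. Put
$$c(j)=2q\sum_{i>j}\mathrm{var}_if\le C_0e^{-a_0j}.$$
For a Hölder function $v$ on $\Sigma$ define
$$G(x,y)=qf(x,y)+v^{(q)}(y),\qquad L^k_x\phi(y)=\sum_{w\in\mathcal A^{qk}}e^{G^{(k)}(x,wy)}\phi(wy).$$
With $L_x=L^1_x$, we have $L_x^k=L_{T^{k-1}x}\cdots L_x$.

### 6.1. The eigenvalue equation

**Lemma 6.** *Suppose that $v$ is Hölder, $p\in\mathbb R$, and, uniformly in $k,x,y$,*
$$\log L_x^k1(y)=qv^{(k)}(x)+qkp+O(1). \tag{5}$$
*Then $P(f)=p$.*

*Proof.* Fix $k$. For $u\in\mathcal A^k$, let $\pi(w\mid u)$ be the probability vector on $\mathcal A^{qk}$ proportional to $e^{G^{(k)}(uo,wo)}$. For $x\in[u]$ and $y\in[w]$, (5) gives
$$\log\pi(w\mid u)=qf^{(k)}(x,y)+v^{(qk)}(y)-qv^{(k)}(x)-qkp+O(1).$$

For $j\ge1$, let $u_j$ and $w_j$ be the words of $x$ on $[jk,(j+1)k)$ and $[qjk,q(j+1)k)$. Note that $u_j$ precedes $w_j$. Then
$$\sum_{j\le N/k}\frac{\log\pi(w_j\mid u_j)}{qjk}=\sum_{n\le N}\frac{f_n(x)}n-p\log N+O\Big(\frac{\log N}k\Big)+O_k(1).$$
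Here the two terms involving $v$ cancel, since each equals $\sum_{n\le N}v(T^nx)/n+O_k(1)$.

The entropy sum in $\Pi_N$ equals $\sum_{j\le N/k}H(w_j\mid\text{past})/(qjk)+O_k(1)$. By Gibbs's inequality,
$$H(w_j\mid\text{past})+\mathbb E\log\pi(w_j\mid u_j)\le0,$$
with equality when the $w_j$ are drawn successively from $\pi$. Thus $P(f)=p+O(1/k)$ for every $k$. ∎

Suppose that probability measures $m_x$ satisfy $L_x^*m_{Tx}=\lambda(x)m_x$. Put $\mathcal Rv=q^{-1}\log\lambda$. Then
$$q(\mathcal Rv)^{(k)}(x)=\log m_{T^kx}(L^k_x1). \tag{6}$$
The function $\log L_x^k1$ has bounded oscillation. So the equation $\mathcal Rv=v+p$ implies (5).

### 6.2. Existence of a solution

For a word $w$, possibly empty, put $v_w(y)=v^{(|w|)}(wy)$. We use a cross-ratio form of Walters's modulus [W]:
$$\omega_v(j)=\sup_{w,w'}\mathrm{var}_j(v_w-v_{w'}),\qquad W(j)=\omega_v(j)+c(j).$$
Note that $\mathrm{var}_{j+1}v\le\omega_v(j)$.

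Let $\mathcal C$ be the cone of positive combinations of the functions
$$y\mapsto\exp\sum_{i<k}G(x^i,T^{qi}(wy)),\qquad k\ge0,\ w\in\mathcal A^{qk},\ x^i\in\Sigma.$$
It contains $1$. If $h\in\mathcal C$ and $w\in\mathcal A^{qn}$, then $\mathcal C$ contains both $h_w(y)=e^{G^{(n)}(x,wy)}h(wy)$ and $L_x^nh=\sum_wh_w$.

If $y,y'$ share their first $j$ symbols, then
$$h(y)h'(y')\le e^{W(j)}h(y')h'(y)\qquad(h,h'\in\mathcal C). \tag{7}$$
Indeed, this holds for the generators, and both sides are bilinear. Put
$$\Delta(n)=\sup_{x\in\Sigma,\ h,h'\in\mathcal C}\mathrm{var}_0\log(L^n_xh/L_x^nh'),$$
so that $\Delta(0)\le W(0)$. Whenever the measures $m_x$ exist,
$$q\,\omega_{\mathcal Rv}(n+j)\le\Delta(n)+c(j). \tag{8}$$
To see this, use (6). The number $q((\mathcal Rv)_u-(\mathcal Rv)_{u'})(z)$ lies between the extreme values of
$$\log\big(L_{uz}^{|u|+n}1\big/L_{u'z}^{|u'|+n}1\big).$$
This function has oscillation at most $\Delta(n)$. It changes by at most $c(j)$ if $z$ is altered after $n+j$ symbols. This proves (8).

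We will view $h_w(y)/L_x^nh(y)$ as the law of a random word $w$, revealed from right to left in steps of $q$ symbols. At each stage, the law of the remaining word has the same form, with $y$ extended by the revealed symbols. By (7), altering $y$ after $j$ symbols changes these probabilities by a factor of at most $e^{W(j)}$. Changing $h$ within $\mathcal C$ changes them by a factor of at most $e^{W(0)}$.

**Lemma 7.** *Given $W_0$, $j\ge1$ and $\epsilon>0$, there is $n$ such that $\Delta(n)\le W(j)+\epsilon$ whenever $W(0)\le W_0$.*

*Proof.* Let $n=tj$, and cut words into $t$ segments of length $qj$. Expand
$$L^n_xh(y)\,L^n_xh'(y')=\sum_{w,w'}h_w(y)h'_{w'}(y').$$
After normalization, this is the law of two independent random words. Given everything to their right, two corresponding segments coincide with probability at least $\beta=e^{-2W_0}|\mathcal A|^{-qj}$. So pairs with a common segment carry a fraction at least $1-(1-\beta)^t$ of the sum.

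For such a pair, exchange the parts of $wy$ and $w'y'$ to the right of the first common segment. This injects these terms into the terms of $L_x^nh(y')L_x^nh'(y)$. Apply (7) to $h_u$ and $h'_{u'}$, where $u,u'$ are the prefixes before the common segment. It shows that each term is at most $e^{W(j)}$ times its image. Hence
$$\Delta(tj)\le W(j)-\log\big(1-(1-\beta)^t\big).$$
Take $t$ large. ∎

Put $\omega_0=2c(0)+1$. By (8), $\omega_v(0)\le\omega_0$ implies $\omega_{\mathcal Rv}(0)\le\omega_0$. Since $q\ge2$, Lemma 7 and (8) give integers $0=j_0<j_1<\cdots$, depending only on $f$, such that
$$\omega_v(0)\le\omega_0,\quad\omega_v(j_i)\le(\tfrac34)^i\omega_0\quad\Longrightarrow\quad\omega_{\mathcal Rv}(j_{i+1})\le(\tfrac34)^{i+1}\omega_0.$$
Put $\bar\omega(j)=(3/4)^i\omega_0$ for $j_i\le j<j_{i+1}$, and put $\bar W=\bar\omega+c$. Both decrease to zero, and
$$\omega_v\le\bar\omega\quad\Longrightarrow\quad\omega_{\mathcal Rv}\le\bar\omega. \tag{9}$$

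We now improve this bound to an exponential one. For small $a>0$ with $1/a$ an integer, let
$$\mathcal K=\Big\{v:\ v(o)=0,\ \ \|v\|_\infty\le2\|f\|_\infty+\bar W(0),\ \ \omega_v(j)\le\min\big(\bar\omega(j),2\omega_0e^{-5aj}\big)\ \ \forall j\Big\}.$$
This is a nonempty compact convex subset of $C(\Sigma)$.

**Lemma 8.** *There is $C$, independent of $a$, such that the following holds for small $a$. For $v\in\mathcal K$, $x\in\Sigma$ and $h\in\mathcal C$, the operator $M\phi=L_x^n(h\phi)/L_x^nh$ satisfies*
$$|M\phi|_{4a}\le Ce^{-7an}|\phi|_{4a}.$$

*Proof.* For small $a$ we have $W(j)\le Ae^{-5aj}$, where $A=2\omega_0+C_0$. Comparing the laws of the random words gives
$$\mathrm{var}_jM\phi\le\mathrm{var}_{j+qn}\phi+W(j)\,\mathrm{var}_0\phi. \tag{10}$$
In particular $|M\phi|_{4a}\le(1+A)|\phi|_{4a}$ for every $n$. The operator $M$ factors into shorter operators of the same form. So it suffices to prove contraction by $e^{-7}$ when $n=1/a$.

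Let $\eta=10^{-4}$. Choose $j_*\geq1$, independently of $a$, with $\bar W(j_*)\le\eta$ and $A^{4/5}\bar W(j_*)^{1/5}\le\eta$. For $j\ge j_*$ we have $e^{4aj}W(j)\le\eta$, so (10) gives
$$e^{4aj}\mathrm{var}_jM\phi\le(e^{-8}+\eta)|\phi|_{4a}.$$

For $j<j_*$, couple the random words for two arbitrary points $y,y'$. Each attempt to match the next $j_*$ steps succeeds with probability at least $e^{-\bar W(0)}$. After a success, all remaining steps can be matched with probability at least $1-\eta$. So, for some $n_1$ independent of $a$, all but the first $n_1$ steps match with probability at least $1-2\eta$. Therefore
$$e^{4aj}\mathrm{var}_jM\phi\le e^{4aj_*}\big(2\eta+e^{-8+8an_1}\big)|\phi|_{4a}.$$
Since $2\eta+e^{-8}<e^{-7}$, both bounds suffice for small $a$. ∎

Let $v\in\mathcal K$ and $\phi\in C^{4a}$. The intervals spanned by the values of $L^n_x\phi/L_x^n1$ are nested. By Lemma 8 they shrink to a point $m_x(\phi)$. This defines probability measures with $L_x^*m_{Tx}=\lambda(x)m_x$, where $\lambda(x)=m_{Tx}(L_x1)$. The convergence is uniform on $\mathcal K$, so $\mathcal R$ is continuous there. The formula for $\lambda$ also gives $\mathrm{var}_0\mathcal Rv\le2\|f\|_\infty+\bar W(0)$.

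Apply Lemma 8 to ratios of elements of $\mathcal C$, normalized to have minimum 1. This gives $\Delta(n)\le C'e^{-7an}$. Split $j$ in the proportions $6:1$ in (8), and take $a\le a_0/42$. Then $\omega_{\mathcal Rv}(j)\le C''e^{-6aj}$, with $C''$ independent of $a$. Together with (9), this gives
$$\omega_{\mathcal Rv}(j)\le\bar\omega(j)^{1/6}(C'')^{5/6}e^{-5aj}.$$
The right side is at most $2\omega_0e^{-5aj}$ for $j$ beyond a threshold independent of $a$. Below that threshold, (9) gives the same bound once $a$ is small.

Thus $v\mapsto\mathcal Rv-\mathcal Rv(o)$ maps $\mathcal K$ into itself. Schauder's theorem gives $v\in\mathcal K$ with $\mathcal Rv=v+p$. By Lemma 6, $p=P(f)$.

### 6.3. Analytic dependence

Let $f_z$ be a finite-dimensional affine family of Hölder functions with $f_0=f$. Take $a$ so small that every $f_z$ lies in $C^{10a}$, and put $\mathcal H=C^{4a}$. Then $x\mapsto f_z(x,\cdot)$ belongs to $C^{6a}(\Sigma,\mathcal H)$. So the family $(L_x)$ is an element of $C^{6a}(\Sigma,\mathcal B(\mathcal H))$ depending analytically on $z$ and on $v\in\mathcal H$.

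Consider the equation
$$m_x=\frac{L_x^*m_{Tx}}{m_{Tx}(L_x1)} \tag{11}$$
for $m\in C^{6a}(\Sigma,\mathcal H^*)$ with $m_x(1)=1$.

The family constructed in §6.2 belongs to this space. Indeed, $m_x(\phi)$ is within $Ce^{-7an}|\phi|_{4a}$ of $L_x^n\phi/L_x^n1$. The latter changes by $O(c(j))\|\phi\|_\infty$ when $x$ is altered after $n+j$ symbols. Now use the same $6:1$ splitting.

At this solution, the derivative of the right side of (11) with respect to $m$ sends $\dot m$ to $(A_x^*\dot m_{Tx})_x$, where $A_x\phi=L_x(\phi-m_x\phi)/\lambda(x)$. The products $A_x^n=A_{T^{n-1}x}\cdots A_x$ satisfy
$$A^n_x\phi=\frac{L^n_x1}{m_{T^nx}(L_x^n1)}\Big(\frac{L_x^n\phi}{L_x^n1}-m_x\phi\Big).$$
The first factor is bounded in $\mathcal H$ by (7). So $\|A_x^n\|=O(e^{-7an})$ by Lemma 8.

If $x,x'$ share $j$ symbols, telescoping gives $\|A_x^n-A_{x'}^n\|=O(e^{-an}e^{-6aj})$. Composition with $T^n$ multiplies the $C^{6a}$ norm by at most $e^{6an}$. Hence the $n$-th power of the derivative has norm $O(e^{-an})$.

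By the analytic implicit function theorem, (11) has a locally unique solution depending analytically on $(z,v)$. In an equivalent norm, the right side of (11) is a uniform local contraction, and it preserves positivity. So the perturbed $m_x$ are still probability measures. We obtain an analytic map $(z,v)\mapsto\mathcal R_zv\in C^{6a}$. Its $v$-derivative $\mathcal D$ at our fixed point is therefore a compact operator on $\mathcal H$.

Differentiate (6) in a direction in which $G$ has derivative $\dot G$ and $\mathcal R_zv$ has derivative $\dot{\mathcal R}$. This gives
$$q\,\dot{\mathcal R}^{(k)}(x)=m_x\big(\dot G^{(k)}(x,\cdot)\big)+O(1). \tag{12}$$
For a $T$-invariant probability measure $\mu$, define $\mu'$ by
$$\int\phi\,d\mu'=\int\mathcal D\phi\,d\mu=\lim_k\frac1{qk}\int m_x(\phi^{(qk)})\,d\mu(x).$$
Then $\mu'$ is an invariant probability measure.

Moreover, $\mu'$ has full support. Under $m_x$, the first $qk$ symbols, given the rest, have the law of the random word of §6.2 with $h=1$. Every possible step of that word has conditional probability bounded below.

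**Claim.** *If $\phi\in\mathcal H$ and $\mathcal D\phi=\phi+b$ for a constant $b$, then $b=0$ and $\phi$ is constant.*

Iterating $\mu\mapsto\mu'$ shows that $b=0$. Let $\mu$ maximize $\int\phi\,d\mu$ among invariant measures, with maximum $\beta$. Then $\mu'$ is also maximizing.

The Mañé–Conze–Guivarc'h lemma (see [J]) gives $u\in\mathcal H$ with $\phi\le\beta+u-u\circ T$. Since $\mu'$ has full support, equality holds everywhere.

Adding $t(u-u\circ T)$ to $v$ conjugates each $L_x$ by $e^{tu}$. It multiplies $\lambda(x)$ by $m_x(e^{tu})/m_{Tx}(e^{tu})$. Hence
$$\mathcal D\phi(x)=\beta+q^{-1}\big(m_x(u)-m_{Tx}(u)\big).$$
So $u(x)-q^{-1}m_x(u)$ is continuous and $T$-invariant, and therefore constant. This gives $\mathrm{var}_0u\le q^{-1}\mathrm{var}_0u$. Thus $u$ is constant, proving the claim.

By the claim and the Fredholm alternative, $(\phi,b)\mapsto\mathcal D\phi-\phi-b$ is an isomorphism from $\{\phi\in\mathcal H:\phi(o)=0\}\times\mathbb R$ onto $\mathcal H$. The implicit function theorem gives analytic solutions of $\mathcal R_zv_z=v_z+p(z)$. By Lemma 6, $P(f_z)=p(z)$. This proves the first assertion of Theorem C.

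### 6.4. Nondegeneracy

Take $f_t=f+tF$, and let dots denote derivatives at $t=0$ along the solution $v_t$. We show that either $\ddot p>0$ or $I_F$ is a single point.

*Case 1: $\mathrm{var}_0\dot G^{(k)}(x,\cdot)$ is bounded uniformly in $k$ and $x$.* By (12),
$$\dot G^{(k)}(x,y)=q\dot v^{(k)}(x)+qk\dot p+O(1).$$
So (5) holds for $(f+tF,\ v+t\dot v,\ p+t\dot p)$, for every real $t$. Hence $P(f+tF)=p+t\dot p$, and $P(tF)=t\dot p+O(1)$. Theorem A gives $I_F=\{\dot p\}$.

*Case 2: these oscillations are unbounded.* The continuous affine map $\mu\mapsto\mu'$ has a fixed point $\mu$, which has full support. Put $r(t)=\int\mathcal R_t(v+t\dot v)\,d\mu$. Differentiate $\mathcal R_tv_t=v_t+p(t)$ twice and integrate against $\mu$. The terms in $\ddot v$ cancel, so $\ddot p=r''(0)$. By (6),
$$r(t)-r(0)=\lim_k\frac1{qk}\int\log m_x\big(e^{t\dot G^{(k)}(x,\cdot)}\big)\,d\mu(x). \tag{13}$$

Fix $n$, and let $\mathcal F_i$ be generated by the symbols of $y$ from place $qni$ onwards. Under $m_x$, put $Y=\dot G^{(nk)}(x,\cdot)$, and for $0\le i<k$ put
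$$d_i=\mathbb E[Y\mid\mathcal F_i]-\mathbb E[Y\mid\mathcal F_{i+1}].$$
Up to an $\mathcal F_{i+1}$-measurable term,
$$d_i=\mathbb E\big[\dot G^{(ni)}(x,\cdot)\mid\mathcal F_i\big]+\dot G^{(n)}(T^{ni}x,T^{qni}y).$$
By Lemma 8, the first term has oscillation bounded independently of $n,i,x$. The second changes by a uniformly bounded amount when the symbols generating $\mathcal F_{i+1}$ are altered.

We can therefore choose $n$ and a nonempty open set $U$ such that $d_i$ has conditional oscillation at least 1, given $\mathcal F_{i+1}$, whenever $T^{ni}x\in U$. It has conditional mean zero, and its possible values have conditional probabilities bounded below. So for some $c_1>0$ and all $|t|\le1$,
$$\mathbb E[e^{td_i}\mid\mathcal F_{i+1}]\ge\exp\big(c_1t^2\,1_U(T^{ni}x)\big).$$
Successive conditioning and Jensen's inequality give
$$\log m_x(e^{tY})\ge t\,m_x(Y)+c_1t^2\sum_{i<k}1_U(T^{ni}x).$$
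By (12) and (13), $r(t)\ge r(0)+tr'(0)+c_1t^2\mu(U)/(qn)$. Thus $\ddot p>0$.

Finally, let $\alpha$ be interior to $I_F$. For every $\alpha'\in I_F$ we have $P(\theta F-s\chi)\ge\theta\alpha'-|s|\|\chi\|_\infty$. So the infimum defining $p_\alpha(s)$ is attained, and we have just shown that the critical point is nondegenerate. Hence $p_\alpha(s)$ is analytic in $(\alpha,s)$. Its $s$-derivative is at most $-\min\chi$, so its zero is analytic in $\alpha$. ∎

## 7. Proof of Theorem D

We use Toom's stability theorem [T]. Consider the automaton on $\{0,1\}^{\mathbb Z^2}$ in which each cell takes the majority of itself and its north and east neighbours, and is then independently reset to 1 with probability $\epsilon$. Start from all zeros. The theorem states that the probability of a 1 tends to zero with $\epsilon$, uniformly in space and time.

Choose $0<\epsilon_0<\epsilon_1<\frac12$ so that this probability is at most $1/10$ for $\epsilon=\epsilon_1$. For $j\ge1$, let $a_j(x)$ be the majority of $x_{\lfloor j/2\rfloor},x_{\lfloor j/3\rfloor},x_{\lfloor j/5\rfloor}$. Put
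$$g_j(x)=\begin{cases}1-\epsilon_{a_j}&\text{if }x_j=a_j,\\ \epsilon_{a_j}&\text{if }x_j\ne a_j,\end{cases}\qquad F_n=\frac1{30}\sum_{r=0}^{29}\log g_{30n+r}.$$
Then $F_n(x)=F(T^{6n}x,T^{10n}x,T^{15n}x,T^{30n}x)$ for a locally constant $F$, and
$$\sum_{n\le N}\frac{F_n}n=\sum_{j\le N}\frac{\log g_j}j+O(1).$$
Each $g_j$ is a conditional law for $x_j$ given the past. So Gibbs's inequality, with its equality case, gives $P(F)=0$.

Let $N=M^2$ and $a\in\{0,1\}$. Define $\nu_a$ by setting $x_0=0$ and drawing each $x_j$ from $g_j$, except that $x_j=a$ is imposed for $\lfloor M/5\rfloor\le j<M$. We claim that
$$\nu_a(x_j\ne a)\le\tfrac1{10}\qquad(M\le j\le M^2). \tag{14}$$

The ancestors of $j$ are the sites $\lfloor j/\gamma\rfloor$ with $\gamma=2^{e_1}3^{e_2}5^{e_3}$. Those that are at least $M$ are distinct. Indeed, if $\gamma<\gamma'\le j/M\le M$, then
$$\frac j\gamma-\frac j{\gamma'}\ge\frac j{\gamma\gamma'}\ge\frac M\gamma>1.$$
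The three parents of such a site are obtained by increasing one exponent. With space coordinate $(e_1,e_2)$ and time $-(e_1+e_2+e_3)$, this is Toom's rule. Departures from the majority can be confined to an independent random set of sites of density $\epsilon_1$. Parents below $M$ have the value $a$. Monotonicity of the majority rule and Toom's theorem now give (14).

It follows that $\nu_a(a_j\ne a)\le3/10$ for $M\le j\le M^2$. Let $H$ denote binary entropy, and put $\beta=H(\epsilon_1)-H(\epsilon_0)>0$. At these sites $\mathbb E_{\nu_a}\log g_j=-\mathbb E_{\nu_a}H(\epsilon_{a_j})$, so
$$\mathbb E_{\nu_0}\log g_j-\mathbb E_{\nu_1}\log g_j\ge\tfrac25\beta\qquad(M\le j\le M^2). \tag{15}$$
For $j<\lfloor M/5\rfloor$ the difference is zero. The imposed sites have bounded harmonic weight, so
$$\Pi_N(\theta F)\ge(\theta-1)\sum_{j\le N}\frac{\mathbb E_{\nu_a}\log g_j}j-O(1).$$
Use $\nu_0$ at $\theta=1+t$ and $\nu_1$ at $\theta=1-t$. For $t>0$ this gives
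$$P((1+t)F)+P((1-t)F)-2P(F)\ge\beta t/5.$$

Thus the convex function $P(\theta F)$ has a nondegenerate interval of subgradients at $\theta=1$. For $\alpha$ in this interval, Theorem A gives $\dim E(\alpha)=-\alpha/\log2$.

If the spectrum were analytic, this formula would hold throughout the interior of $I_F$. But by the strong law in [K], applied to fair digits, $I_F$ contains
$$\tfrac14\log\big(\epsilon_0(1-\epsilon_0)\epsilon_1(1-\epsilon_1)\big)<-\log2.$$
Nearby interior values would then have dimension greater than 1, which is impossible.

Finally, for independent fair digits,
$$\frac{Q(30\theta)}{30}+\log2=\lim_N\frac1N\log\sum_{x_1,\dots,x_N}\ \prod_{j\le N}g_j^\theta,$$
where $x_0=0$. This vanishes at $\theta=1$. For $N=M^2$, Gibbs's inequality bounds the logarithm of the sum below by $(\theta-1)\sum_{j\le N}\mathbb E_{\nu_a}\log g_j-O(M)$. By (15), the values of the limit at $1+t$ and $1-t$ sum to at least $2\beta t/5$. Hence $Q$ is not differentiable at $30$. ∎
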